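\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fmod}{mod}
\newcommand{\D}{{\operatorname{D}}}
\newcommand{\id}{{\operatorname{id}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mfm}{\mathfrak{m}}
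\newcommand{\xra}{\xrightarrow}
\newcommand{\define}[1]{\textbf{#1}}

\title{Short proofs of the comparison theorems for unbounded derived
  categories of small and big modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Positselski and Schn\"urer compared unbounded complexes of finitely
  generated modules with unbounded complexes having finitely generated
  cohomology. The comparison functor between the derived categories is
  not full for a quasi-Frobenius ring of infinite global dimension, and
  it is an equivalence in finite global dimension. We give short proofs
  of both results under weaker hypotheses. The first follows from a
  count of lengths that works for all left artinian rings. The second,
  including its versions for coherent rings, Grothendieck categories
  and schemes, follows from a single two-step construction of
  resolutions.
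\end{abstract}

\maketitle

\section{Introduction}

For a left noetherian ring $R$, write $\Mod(R)$ for the category of
left $R$-modules and $\fmod(R)$ for the subcategory of finitely
generated ones. A complex in $\fmod(R)$ has finitely generated
cohomology, so there is a functor
\begin{equation*}
  F \colon \D(\fmod(R)) \to \D_{\fmod(R)}(\Mod(R))
\end{equation*}
of unbounded derived categories. Positselski and Schn\"urer \cite{PS}
asked when $F$ is an equivalence, and obtained one negative and two
positive answers. This note gives simpler proofs of all three.

According to the negative result \cite[Theorem~3.1]{PS}, if $R$ is
quasi-Frobenius of infinite global dimension, then $F$ is not full, and
some object of its target is not a direct summand of any object in its
image. We prove this for every left artinian ring of infinite left
global dimension (Theorem~\ref{t:negative}).

The first positive result \cite[Corollary~4.5]{PS} says that finite
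left global dimension makes $F$ an equivalence. Here $R$ need only be
left coherent, with finitely presented modules in place of finitely
generated ones (Corollary~\ref{c:rings}). The second
\cite[Corollary~5.12]{PS} is the analogue for
$\coh(X)\subset\Qcoh(X)$, where $X$ is a regular noetherian scheme of
finite Krull dimension (Corollary~\ref{c:schemes}).

In \cite{PS} these come from two different theorems, numbered 4.3 and
5.10 there, on the functor $\D(\cU)\to\D_\cU(\cA)$ for an abelian
subcategory $\cU\subset\cA$. Essential surjectivity is proved with
homotopy colimits. Full faithfulness is proved separately, with
h-projective Cartan--Eilenberg resolutions in one case and with
absolute derived categories in the other. Our
Theorem~\ref{t:positive} contains both theorems and uses none of these
tools. It needs neither infinite coproducts nor projective objects,
and only $\cU$ has to be of finite global dimension.

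\bigskip

We now outline the arguments and their origins. For the positive
results it suffices to find, for each complex $M$ with cohomology in
$\cU$, a quasi-isomorphism of complexes $L\to M$ where $L$ has terms in
$\cU$. Suppose that $\Ext^{d+1}_\cU$ vanishes.

Firstly, we cut $\bZ$ into intervals of $d$ integers and approximate
$M$ on each interval separately. This is done by the classical
construction for bounded above complexes
(cf.\ \cite[Theorem~13.2.8]{KS}, \cite[Proposition~2.1]{PS}). The cone
of the sum of these approximations has cohomology only in degrees
divisible by $d$.

Secondly, the remaining cohomology objects are far enough apart to be
resolved independently of one another.

This pattern is Rouquier's d\'evissage for a single abelian category of
finite global dimension \cite[Lemma~7.22, Proposition~7.23]{Rou}.
Shortening a resolution by means of $\Ext^{d+1}_\cU=0$ is also a step
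in the proof of \cite[Proposition~4.2]{PS}. Our observation is that the
d\'evissage can be carried out with complexes in $\cU$ and with
morphisms of complexes pointing towards $M$. Full faithfulness then
comes together with essential surjectivity. A different d\'evissage is
used by Goodbody \cite[Section~3]{Goo} to compare derived categories
when $\cU$ has enough injectives and these stay injective in $\cA$;
this hypothesis usually fails for $\fmod(R)$ and $\coh(X)$.

For the negative result we keep two ideas of \cite{PS}: summing
extension classes of growing degree centered at degree zero, and
deducing non-fullness from a cone. The proof there uses
self-injectivity to compare an h-projective with an h-injective
complex, and reduces a homotopy between maps of minimal complexes
modulo the radical. We instead repeat each extension class so often
that the sum cannot factor through a module of finite length. A related
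obstruction appears in Zhu's counterexample for bounded below complexes
over a regular ring of infinite dimension \cite[Theorem~8.3]{Zhu}.
There, too, one finitely generated module would have to account for
infinitely many extension classes.

The supplementary results of \cite{PS}, such as those on absolute
derived categories and on hereditary categories, are neither used nor
reproved here. We do not address whether $F$ is always faithful.

\section{Notation and Preliminaries}

Modules are left modules. If $R$ is left coherent, $\fmod(R)$ is the
abelian category of finitely presented modules. Objects of an abelian
category are regarded as complexes in degree zero. We write $\Sigma$
for the shift, $\tau_{\leq n}$ and $\tau_{\geq n}$ for the intelligent
truncations, and $\Z^n$, $\B^n$, $\HH^n$ for cocycles, coboundaries and
cohomology. The cone of a morphism of complexes $f\colon K\to M$ is
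given by
\begin{equation*}
  \Cone(f)^i=M^i\oplus K^{i+1},\qquad
  d_{\Cone(f)}=\begin{pmatrix} d_M & f\\ 0 & -d_K\end{pmatrix}.
\end{equation*}
If a family of complexes has only finitely many non-zero terms in each
degree, its direct sum exists over any abelian category and commutes
with cohomology.

For an abelian category $\cA$ put
$\Ext^n_\cA(A,B)=\Hom_{\D(\cA)}(A,\Sigma^nB)$. We say that $\cA$ has
\define{finite global dimension} if $\Ext^{d+1}_\cA$ vanishes
identically for some $d\geq-1$. All higher Ext groups then vanish by
their Yoneda description, so one may take $d\geq1$.

Throughout, $\cU$ is a \define{weak Serre subcategory} of an abelian
category $\cA$: it is full, non-empty, and closed under kernels,
cokernels and extensions. The complexes with cohomology in $\cU$ are
closed under cones and form a full triangulated subcategory
$\D_\cU(\cA)\subset\D(\cA)$. A \define{$\cU$-resolution} of a complex
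$M$ is a morphism of complexes $L\to M$ which is a quasi-isomorphism
and whose source has terms in $\cU$. We will use the following
condition.
\begin{itemize}
\item[(E)] Every epimorphism $A\to U$ in $\cA$ with $U\in\cU$ remains
  an epimorphism after composition with a suitable morphism $V\to A$,
  where $V\in\cU$.
\end{itemize}
The two lemmas of this section are standard.

\begin{lemma}\label{l:approx}
  Assume \textup{(E)}. Let $M$ be a complex with cohomology in $\cU$,
  let $b\in\bZ$ and let $-\infty\leq a\leq b$. There are a complex $K$
  in $\cU$, concentrated in degrees $[a,b]$, and a morphism of
  complexes $f\colon K\to M$ such that $\HH^i(f)$ is an epimorphism
  for $a\leq i\leq b$ and an isomorphism for $a<i\leq b$.
\end{lemma}

\begin{proof}
  It suffices to make $C=\Cone(f)$ exact in degrees $[a,b]$. Start with
  $K=0$ and add one term in each degree $n=b,b-1,\dots$ of this
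  interval, as follows. Suppose that $K$ is concentrated in degrees
  $[n+1,b]$ and that $C$ is exact there. Since $\HH^n(C)\in\cU$,
  condition (E) provides $V\in\cU$ and a morphism
  \begin{equation*}
    (u,v)\colon V\to\Z^n(C)\subset M^n\oplus K^{n+1}
  \end{equation*}
  inducing an epimorphism onto $\HH^n(C)$. As $d_Mu+fv=0$ and
  $d_Kv=0$, we can extend $K$ and $f$ by $K^n=V$, $d_K^n=-v$ and
  $f^n=u$. The only effect on $C$ is a new summand $V$ in degree $n-1$,
  with differential $(u,v)$. This kills $\HH^n(C)$ and leaves the
  higher cohomology unchanged.
\end{proof}

\begin{lemma}\label{l:roofs}
  Let $X$ and $Y$ be complexes in $\cU$. If every complex in $\cA$
  that is quasi-isomorphic to $X$ has a $\cU$-resolution, then
  $\Hom_{\D(\cU)}(X,Y)\to\Hom_{\D(\cA)}(X,Y)$ is bijective.
\end{lemma}

\begin{proof}
  Composing a roof $X\leftarrow M\to Y$ with a $\cU$-resolution of $M$
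  gives an equivalent roof in $\cU$. This proves surjectivity. If a
  roof $X\leftarrow L\xra{g}Y$ in $\cU$ vanishes in $\D(\cA)$, then
  $gt$ is null-homotopic for some quasi-isomorphism $t\colon M\to L$.
  After composing with a $\cU$-resolution we may assume that $M$ has
  terms in $\cU$. Hence the roof vanishes in $\D(\cU)$.
\end{proof}

Under (E), Lemma~\ref{l:approx} with $a=-\infty$ and $b=0$ gives a
$\cU$-resolution of any complex quasi-isomorphic to an object of $\cU$.
So Lemma~\ref{l:roofs} yields
\begin{equation}\label{eq:ext}
  \Ext^n_\cU(U,V)\cong\Ext^n_\cA(U,V)\qquad\text{for all }U,V\in\cU.
\end{equation}

\section{A negative result}

In this section $R$ is left noetherian. We write the truncation
triangle of a complex $N$, which is functorial in $N\in\D(\Mod(R))$, as
\begin{equation*}
  \Sigma^{-1}\tau_{\geq1}N\xra{\partial_N}\tau_{\leq0}N\to N\to
  \tau_{\geq1}N.
\end{equation*}

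\begin{lemma}\label{l:factor}
  If $M$ is a direct summand in $\D(\Mod(R))$ of a complex $N$ of
  finitely generated modules, then $\partial_M$ factors through a
  finitely generated module placed in degree zero.
\end{lemma}

\begin{proof}
  Consider the subcomplex $N'=(0\to N^0\to N^1\to\cdots)$ of $N$.
  The inclusions give a morphism of short exact sequences of complexes
  \begin{equation*}
    \xymatrix{
      0\ar[r] & {\Z^0(N)}\ar[r]\ar[d] & {N'}\ar[r]\ar[d] &
      {N/\tau_{\leq0}N}\ar[r]\ar@{=}[d] & 0\\
      0\ar[r] & {\tau_{\leq0}N}\ar[r] & N\ar[r] &
      {N/\tau_{\leq0}N}\ar[r] & {0.}
    }
  \end{equation*}
  The lower row defines the truncation triangle, so $\partial_N$
  factors through $\Z^0(N)$. If $M\xra{\iota}N\xra{\pi}M$ is the
  identity, then
  $\partial_M=\tau_{\leq0}(\pi)\circ\partial_N\circ
  \Sigma^{-1}\tau_{\geq1}(\iota)$ factors through $\Z^0(N)$ too.
\end{proof}

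Recall that quasi-Frobenius rings are left artinian, and that over a
left artinian ring every finitely generated module $T$ has finite
length $\ell(T)$.

\begin{theorem}\label{t:negative}
  Let $R$ be a left artinian ring of infinite left global dimension.
  Then $F\colon\D(\fmod(R))\to\D_{\fmod(R)}(\Mod(R))$ is not full, and
  its target contains an object that is not a direct summand of $F(N)$
  for any $N$.
\end{theorem}

\begin{proof}
  Let $S=R/\rad(R)$. Every simple module is a direct summand of $S$,
  and $E=\End_R(S)$ is a semisimple ring. For $T\in\fmod(R)$ let
  $\lambda_n(T)$ be the length of the $E$-module $\Ext^n_R(T,S)$. It is
  finite, since this module is a subquotient of a finite power of
  $\Hom_R(R,S)\cong E$. The long exact Ext sequences along a
  composition series of $T$ give
  \begin{equation}\label{eq:upper}
    \lambda_n(T)\leq\ell(T)\,\lambda_n(S).
  \end{equation}

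  Moreover $\lambda_n(S)>0$ for all $n\geq1$. Otherwise, by induction
  on lengths, $\Ext^n_R$ would vanish on all pairs of finitely
  generated modules. These modules, having finitely generated
  syzygies, would then have projective dimension less than $n$. But
  the left global dimension is the supremum of the projective
  dimensions of cyclic modules \cite[Theorem~1]{Aus}.

  For each $n\geq2$ we can therefore choose a non-zero morphism
  $\xi_n\colon\Sigma^{-n}S\to\Sigma^nS$ in $\D(\Mod(R))$. Take
  $r_n=n\lambda_n(S)$ copies of $\xi_n$ and form the coproduct
  \begin{equation*}
    \delta=\bigoplus_{n\geq2}\xi_n^{\oplus r_n}\colon\quad
    X=\bigoplus_{n\geq2}\Sigma^{-n}S^{r_n}\longrightarrow
    Y=\bigoplus_{n\geq2}\Sigma^{n}S^{r_n}.
  \end{equation*}
  Coproducts in $\D(\Mod(R))$ are computed termwise, so $X$ and $Y$ are
  complexes in $\fmod(R)$.

  We claim that $\delta$ does not factor through any $T\in\fmod(R)$.
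  Suppose it does, and fix $n\geq2$. The components of the
  factorization are morphisms $\alpha_j\colon\Sigma^{-n}S\to T$ and
  $\beta_i\colon T\to\Sigma^nS$, for $1\leq i,j\leq r_n$, with
  \begin{equation*}
    \beta_j\alpha_j=\xi_n\neq0
    \qquad\text{and}\qquad
    \beta_i\alpha_j=0\quad\text{for }i\neq j.
  \end{equation*}
  Composing with $\alpha_j$ shows that $\beta_j$ is not in the
  submodule $E\beta_1+\dots+E\beta_{j-1}$ of $\Ext^n_R(T,S)$. Hence
  \begin{equation}\label{eq:lower}
    \lambda_n(T)\geq r_n.
  \end{equation}
  Together with \eqref{eq:upper} this gives $\ell(T)\geq n$. Since $n$
  was arbitrary, the claim follows.

  Complete $\delta$ to a triangle $X\xra{\delta}Y\to M\to\Sigma X$.
  Then $M$ has finitely generated cohomology. As $Y$ lives in degrees
  $\leq0$ and $\Sigma X$ in degrees $\geq1$, this triangle is
  isomorphic to the truncation triangle of $M$, with $\delta$
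  corresponding to $\partial_M$. By the claim and
  Lemma~\ref{l:factor}, $M$ is not a direct summand of any $F(N)$.
  Finally, $\delta$ is not of the form $F(\delta')$, for otherwise $F$
  would send a cone of $\delta'$ to an object isomorphic to $M$.
\end{proof}

\begin{remark}\label{r:commutative}
  The conclusion of Theorem~\ref{t:negative} also holds if $R$ is
  commutative noetherian of infinite global dimension. In the
  construction of $\xi_n$ replace $S$ by $S_n=R/\mfm_n$, where $\mfm_n$
  is a maximal ideal such that $R_{\mfm_n}$ has global dimension at
  least $2n$; thus $\Ext^{2n}_R(S_n,S_n)\neq0$. As in \eqref{eq:lower},
  a factorization of $\delta$ through $T\in\fmod(R)$ forces
  $\dim_{S_n}\Ext^n_R(T,S_n)\geq r_n$ for all $n\geq2$. This is
  impossible for the following choices.

  If $R_\mfm$ is singular for some maximal ideal $\mfm$, take
  $\mfm_n=\mfm$ and $r_n=n^n$. The dimensions in question are the Betti
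  numbers of $T_\mfm$, which grow at most exponentially
  \cite[Corollary~4.1.5]{Avr}. If $R$ is regular, take $r_n=1$. A
  finitely generated module of finite projective dimension at each
  maximal ideal has finite projective dimension \cite[Lemma~4.5]{BM},
  so $\Ext^n_R(T,-)=0$ for large $n$. (Varying the maximal ideal with
  the degree is also the device of \cite[Theorem~8.3]{Zhu}.) The last
  paragraph of the proof now applies unchanged.
\end{remark}

\section{First positive result}

Finite global dimension enters only through the following lemma.

\begin{lemma}\label{l:gap}
  Assume \textup{(E)}, and let $d\geq1$ be such that $\Ext^{d+1}_\cU$
  vanishes. Let $C$ be a complex with cohomology in $\cU$ and let $n$
  be an integer with $\HH^i(C)=0$ for $n-d<i<n$. Then there are a
  complex $Q$ in $\cU$, concentrated in degrees $[n-d,n]$ and exact
  outside degree $n$, and a morphism of complexes $Q\to C$ inducing an
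  isomorphism on $\HH^n$.
\end{lemma}

\begin{proof}
  We may assume $n=0$. Let $K\to C$ be given by Lemma~\ref{l:approx}
  for the interval $[-d,0]$. It induces an isomorphism on $\HH^0$, and
  $K$ is exact outside the degrees $-d$ and $0$. In the truncation
  triangle
  \begin{equation*}
    \Sigma^d\HH^{-d}(K)\to K\to\HH^0(K)\to\Sigma^{d+1}\HH^{-d}(K)
  \end{equation*}
  in $\D(\cU)$ the last morphism is zero, so the middle one has a
  section. Represent the section by a roof $\HH^0(K)\leftarrow P\to K$
  of complexes in $\cU$. Then $P$ is exact outside degree zero and
  $P\to K$ induces an isomorphism on $\HH^0$. Since $K^i=0$ for $i<-d$,
  the restriction $\tau_{\leq0}P\to K$ factors through the quotient
  complex
  \begin{equation*}
    Q=\tau_{\geq-d}\tau_{\leq0}P
    =\bigl(P^{-d}/\B^{-d}(P)\to\dots\to\Z^0(P)\bigr).
  \end{equation*}
  The composition $Q\to K\to C$ is as required.
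\end{proof}

\begin{theorem}\label{t:positive}
  Let $\cU$ be a weak Serre subcategory of an abelian category $\cA$
  satisfying \textup{(E)}. Assume that $\cU$ or $\cA$ has finite global
  dimension. Then every complex in $\cA$ with cohomology in $\cU$ has a
  $\cU$-resolution, and $\D(\cU)\to\D_\cU(\cA)$ is an equivalence of
  triangulated categories.
\end{theorem}

\begin{proof}
  By Lemma~\ref{l:roofs} the first assertion implies the second. By
  \eqref{eq:ext} there is in either case some $d\geq1$ such that
  $\Ext_\cU^{d+1}$ vanishes. Let $M$ be a complex with cohomology in
  $\cU$.

  For each $j\in\bZ$ let $K_j\to M$ be given by Lemma~\ref{l:approx}
  for the interval $[jd+1,jd+d]$. These intervals partition $\bZ$, so
  we obtain a morphism of complexes
  \begin{equation*}
    f\colon K=\bigoplus_{j\in\bZ}K_j\to M
  \end{equation*}
  whose source has terms in $\cU$. Every $\HH^i(f)$ is an epimorphism,
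  and it is an isomorphism unless $d$ divides $i-1$. Put $C=\Cone(f)$.
  Then $\HH^i(C)\cong\ker\HH^{i+1}(f)$ lies in $\cU$ and is zero unless
  $d$ divides $i$.

  For each $j\in\bZ$ let now $Q_j\to C$ be given by Lemma~\ref{l:gap}
  for $n=jd$. At most two of the $Q_j$ are non-zero in any given
  degree, so we obtain a morphism of complexes
  \begin{equation*}
    g\colon Q=\bigoplus_{j\in\bZ}Q_j\to C
  \end{equation*}
  whose source has terms in $\cU$. By construction $g$ is a
  quasi-isomorphism.

  It remains to combine $K$ and $Q$. Write
  $g=(g',g'')\colon Q^i\to M^i\oplus K^{i+1}$ and put
  \begin{equation*}
    L^i=K^i\oplus Q^i,\qquad
    d_L=\begin{pmatrix} d_K & -g''\\ 0 & d_Q\end{pmatrix},\qquad
    h=\begin{pmatrix} f & g'\end{pmatrix}\colon L\to M.
  \end{equation*}
  The equation $d_Cg=gd_Q$ reads $-d_Kg''=g''d_Q$ and
  $d_Mg'+fg''=g'd_Q$. So $L$ is a complex in $\cU$ and $h$ is a
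  morphism of complexes. The cones of $h$ and $g$ are the same complex:
  both have terms $M^i\oplus K^{i+1}\oplus Q^{i+1}$ and differential
  \begin{equation*}
    \begin{pmatrix}
      d_M & f & g'\\ 0 & -d_K & g''\\ 0 & 0 & -d_Q
    \end{pmatrix}.
  \end{equation*}
  Hence $h$ is a quasi-isomorphism.
\end{proof}

\begin{remark}\label{r:contains}
  Condition (E) holds if each $U\in\cU$ is a quotient of some $V\in\cU$
  that is projective in $\cA$: lift $V\to U$ along the given
  epimorphism. Thus Theorem~\ref{t:positive} contains
  \cite[Theorem~4.3]{PS}. It also contains \cite[Theorem~5.10]{PS},
  whose hypotheses include (E) with $V\to A$ a monomorphism.
\end{remark}

\begin{corollary}\label{c:rings}
  If $R$ is left coherent and has finite left global dimension, then
  $\D(\fmod(R))\to\D_{\fmod(R)}(\Mod(R))$ is an equivalence.
\end{corollary}

\begin{proof}
  By coherence, $\fmod(R)$ is a weak Serre subcategory of $\Mod(R)$.
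  Its objects are quotients of finitely generated free modules, so (E)
  holds by Remark~\ref{r:contains}.
\end{proof}

In view of Theorem~\ref{t:negative} and Remark~\ref{r:commutative}, if
$R$ is left artinian or commutative noetherian, then $F$ is an
equivalence precisely when $R$ has finite left global dimension. For
these two classes of rings this is the characterization asked for in
the introduction of \cite{PS}.

\section{Second positive result}

Let $\cA$ be a locally noetherian Grothendieck category. Its noetherian
objects form a Serre subcategory $\cU$, and (E) holds. Indeed, given an
epimorphism $A\to U$ with $U$ noetherian, write $A$ as the directed
union of its noetherian subobjects. Their images exhaust $U$, so one of
them maps onto $U$. Theorem~\ref{t:positive} therefore gives
\cite[Corollary~5.11]{PS}:

\begin{corollary}\label{c:grothendieck}
  If a locally noetherian Grothendieck category $\cA$ has finite global
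  dimension and $\cU$ consists of its noetherian objects, then
  $\D(\cU)\to\D_\cU(\cA)$ is an equivalence. \qed
\end{corollary}

\begin{corollary}\label{c:schemes}
  If $X$ is a regular noetherian scheme of Krull dimension $n<\infty$,
  then $\D(\coh(X))\to\D_{\coh(X)}(\Qcoh(X))$ is an equivalence.
\end{corollary}

\begin{proof}
  The coherent sheaves are the noetherian objects of the locally
  noetherian Grothendieck category $\Qcoh(X)$
  \cite[Th\'eor\`eme~VI.2.1]{Gab}, so (E) holds. By
  Theorem~\ref{t:positive} and \eqref{eq:ext} it suffices to show that
  $\Ext^{2n+1}_{\Qcoh(X)}(\mathcal{F},\mathcal{G})=0$ for coherent
  $\mathcal{F}$ and $\mathcal{G}$. This group can be computed among all
  $\mathcal{O}_X$-modules, because each quasi-coherent sheaf embeds in
  a quasi-coherent injective $\mathcal{O}_X$-module
  \cite[Theorem~II.7.18]{Har}. Consider the spectral sequence
  \begin{equation*}
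    \HH^p\bigl(X,\mathcal{E}xt^q(\mathcal{F},\mathcal{G})\bigr)
    \Longrightarrow\Ext^{p+q}_{\mathcal{O}_X}(\mathcal{F},\mathcal{G}).
  \end{equation*}
  The terms with $p>n$ are zero by Grothendieck's vanishing theorem.
  Those with $q>n$ are zero because the stalks of
  $\mathcal{E}xt^q(\mathcal{F},\mathcal{G})$ are $\Ext^q$ groups over
  regular local rings of dimension at most $n$.
\end{proof}

\end{document}
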